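\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\nn}{|{\mskip-2mu}|{\mskip-2mu}|}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{Existence and stability of fully localised\\ hydroelastic solitary waves}
\author{Claude}
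\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a three-dimensional ideal fluid of finite depth, covered by a Cosserat ice sheet, supports solitary waves which decay in every horizontal direction. When the dimensionless rigidity $\gamma$ is large there is a threshold $\mu_\star$ of order $\gamma^{-1/2}$. The energy has no minimiser at impulse $2\mu$ for $\mu<\mu_\star$, whereas for $\mu_\star<\mu\le\frac12\gamma^{1/2}$ its minimisers form a non-empty, conditionally stable set of smooth solitary waves. At the upper end of this range their amplitude is comparable with the depth. We also construct small-amplitude fully localised waves for every $\gamma$ at which the nonlinear Schr\"odinger equation for the two-dimensional problem is focussing.

\medskip\noindent{\bf R\'esum\'e.}
Nous montrons qu'un fluide parfait tridimensionnel de profondeur finie, recouvert d'une plaque de Cosserat, admet des ondes solitaires localis\'ees dans toutes les directions horizontales. Pour une grande rigidit\'e, des minimiseurs de l'\'energie \`a impulsion fix\'ee apparaissent au-del\`a d'un seuil et forment un ensemble conditionnellement stable. Nous construisons aussi des ondes de petite amplitude dans tout le r\'egime focalisant.
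\end{abstract}

\section{Introduction}

\subsection{The hydrodynamic problem}

An ideal fluid in irrotational motion fills the region between a flat bed $\{y=0\}$ and an ice sheet $\Gamma=\{y=1+\eta(x,z,t)\}$, which is described by the Cosserat shell model of Plotnikov and Toland \cite{PT}. With the depth $h$ as unit of length and $(h/g)^{1/2}$ as unit of time, the velocity potential $\phi$ obeys
\begin{align}
&\phi_{xx}+\phi_{yy}+\phi_{zz}=0, && 0<y<1+\eta,\label{e1}\\
&\phi_y=0, && y=0,\\
&\phi_y=\eta_t+\nabla\eta\cdot\nabla\phi, && y=1+\eta,\\
&\phi_t+\tfrac12(|\nabla\phi|^2+\phi_y^2)+\eta+\gamma\big(2\Delta_\Gamma H+4H(H^2-K)\big)=0, && y=1+\eta.\label{e4}
\end{align}
Here $\nabla=(\partial_x,\partial_z)$, while $\Delta_\Gamma$, $H$ and $K$ are the Laplace--Beltrami operator and the mean and Gauss curvatures of $\Gamma$. The parameter $\gamma$ is the flexural rigidity divided by $\rho gh^4$, where $\rho$ is the density of the fluid. A \emph{fully localised solitary wave} with speed $\nu$ is a solution $\eta(x+\nu t,z)$, $\phi(x+\nu t,y,z)$ whose profile $\eta\neq0$ tends to zero as $|(x,z)|\to\infty$.

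The energy and the impulse
$$
\cE(\eta,\Phi)=\frac12\int_{\R^2}\big(\Phi\,G(\eta)\Phi+\eta^2\big)+2\gamma\int_\Gamma H^2\,\dd S,\qquad
\cI(\eta,\Phi)=\int_{\R^2}\eta_x\Phi
$$
are conserved; $\Phi$ is the trace of $\phi$ on $\Gamma$ and $G(\eta)$ is the Dirichlet--Neumann operator. Waves with speed $\nu$ are critical points of $\cE-\nu\cI$. We take $\Phi$ in the completion $H_\star^{1/2}(\R^2)$ of the Schwartz class in the norm $(\int\langle k\rangle^{-1}|k|^2|\hat\Phi|^2\,\dd k)^{1/2}$, where $\langle k\rangle=(1+|k|^2)^{1/2}$, and $\eta$ in
$$
U=\{\eta\in H^2(\R^2):\ \|\nabla\eta\|_\infty\le1,\ \inf\eta>-1\}.
$$
The norms of $H^s(\R^2)$ and $W^{1,\infty}(\R^2)$ are written $\|\cdot\|_s$ and $\|\cdot\|_{1,\infty}$.

For $z$-independent flows and large $\gamma$, Groves, Hewer and Wahl\'en \cite{GHW} obtained a stable set of solitary waves by minimising $\cE$ at each small value of $\cI$ (see also Ahmad and Groves \cite{AG} for a construction by spatial dynamics). Fully localised hydroelastic waves have been studied formally and numerically (Milewski and Wang \cite{MW}, Trichtchenko \emph{et al.} \cite{TPVM}, Meng and Wang \cite{MeW}), and doubly periodic waves were constructed by Ahmad, Groves and Nilsson \cite{AGN}, but to our knowledge the existence of a fully localised wave has not been proved. The closest results concern small gravity-capillary waves (Groves and Sun \cite{GS} and Buffoni \emph{et al.} \cite{BGSW} for strong surface tension, Buffoni, Groves and Wahl\'en \cite{BGW} for weak surface tension).

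Let $D_\mu$ be the set of minimisers of $\cE$ over $S_\mu=\{(\eta,\Phi)\in U\times H_\star^{1/2}(\R^2):\cI(\eta,\Phi)=2\mu\}$, and let $\nu_0$ be the least speed of linear waves (see Section \ref{heur}).

\begin{theorem}\label{main}
There are constants $c,C>0$ such that for each sufficiently large $\gamma$ one can find $\mu_\star\in[c\gamma^{-1/2},C\gamma^{-1/2}]$ with the following properties.
\begin{enumerate}
\item The set $D_\mu$ is empty for $0<\mu<\mu_\star$.
\item The set $D_\mu$ is non-empty for $\mu_\star<\mu\le\frac12\gamma^{1/2}$. Each of its members is a smooth, fully localised solitary wave whose speed lies in $(0,\nu_0)$, and
$$
\nu\le1-c\mu\gamma^{-1/2},\qquad \|\nabla\eta\|_\infty\le C\gamma^{-1/8},\qquad
c\mu\gamma^{-1/2}-C\gamma^{-1/8}\le\|\eta\|_\infty\le\tfrac45 .
$$
\item For $\mu_\star<\mu\le\frac12\gamma^{1/2}$, every minimising sequence for $\cE$ over $S_\mu$ has a subsequence which, after translations, converges in $H^2(\R^2)\times H_\star^{1/2}(\R^2)$ to a member of $D_\mu$.
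\end{enumerate}
\end{theorem}

\begin{corollary}[conditional energetic stability]\label{stab}
Let $\gamma$ and $\mu$ be as in Theorem \ref{main}(ii), and measure distances in $H^2(\R^2)\times H_\star^{1/2}(\R^2)$. For each $\eps>0$ there is $\delta>0$ such that any curve $(\eta,\Phi):[0,T]\to U\times H_\star^{1/2}(\R^2)$ which conserves $\cE$ and $\cI$ and starts within $\delta$ of $D_\mu$ stays within $\eps$ of $D_\mu$.
\end{corollary}

The corollary applies to a solution of \eqref{e1}--\eqref{e4} for as long as it exists and has slope at most $1$. When $\mu$ is proportional to $\gamma^{1/2}$ the amplitude of the waves is at least a fixed fraction of the depth, so they are not weakly nonlinear.

Two difficulties are absent from the two-dimensional theory. First, the bending energy is now the scale-invariant Willmore functional and does not control the slope. We overcome this with a regularity theory for almost minimising surfaces. Secondly, there are no minimisers for small $\mu$, so strict sub-additivity cannot be read off from an expansion in $\mu$. We obtain it by stretching the wave in the transverse direction.

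\subsection{Heuristics}\label{heur}

Write $f(r)=r\coth r$, let $\nu_0^2$ be the minimum of $(1+\gamma r^4)/f(r)$, attained at $r=k_0>0$, and set $g_0(r)=1+\gamma r^4-\nu_0^2f(r)$. Linear waves with wavevector $k=(k_1,k_2)$ are steady in a frame moving with speed $\nu_0$ when
$$
g(k):=1+\gamma|k|^4-\nu_0^2\frac{k_1^2}{|k|^2}f(|k|)
$$
vanishes. The expansion $f(r)=1+2\sum_{n\ge1}r^2/(r^2+n^2\pi^2)$ shows that $f$ is a concave function of $r^2$ with slope $\frac13$ at the origin. Hence $g_0-\gamma(r^2-k_0^2)^2$ is a convex function of $r^2$ with a double zero at $k_0^2$, and $f(r)\le1+\frac13r^2$. It follows that
\begin{equation}\label{disp}
g(k)\ge\gamma(|k|^2-k_0^2)^2+\nu_0^2\frac{k_2^2}{|k|^2},\qquad
1-\frac1{36\gamma}\le\nu_0^2<1,\qquad \lim_{\gamma\to\infty}6\gamma k_0^2=1,
\end{equation}
where the last assertion comes from $g_0'(k_0)=0$.

Since $g$ vanishes only at $(\pm k_0,0)$, small solitary waves should be modulated wave trains with speed just below $\nu_0$. Their envelope is formally governed by a Davey--Stewartson system (see \cite{MW}), which is $L^2$-critical. The impulse of such waves therefore does not tend to zero with their amplitude, and this explains the threshold in Theorem \ref{main}. For large $\gamma$, waves with greater impulse are modelled by a fifth-order Kadomtsev--Petviashvili equation (see \cite{MeW} and de Bouard and Saut \cite{dBS}). That equation is $L^2$-subcritical, which suggests that these waves minimise the energy.

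For $z$-independent envelopes the cubic coefficient is a multiple of
$$
\Lambda=-\frac{\Lambda_2^2}{6g_0(2k_0)}-\frac{\Lambda_0^2}{3g_0(0)}-\tfrac5{12}\gamma k_0^6
-\nu_0^2\Big(\tfrac16f(k_0)^2(f(2k_0)+2)-\tfrac12k_0^2f(k_0)\Big),
$$
where $\Lambda_2=\nu_0^2(f(k_0)f(2k_0)+\frac12f(k_0)^2-\frac32k_0^2)$ and $\Lambda_0=\nu_0^2(f(k_0)+\frac12f(k_0)^2-\frac12k_0^2)$. This number is called $\frac12A_3+A_4$ in \cite{GHW}, and its negativity is the hypothesis of the two-dimensional theory. The same hypothesis suffices in three dimensions.

\begin{theorem}\label{small}
Fix $\gamma>0$ with $\Lambda<0$. For each sufficiently small $\eps>0$ there is a smooth, fully localised solitary wave with speed $\nu=(\nu_0^2-\eps^2)^{1/2}$, and it satisfies $\|\eta\|_3\lesssim1$, $\|\eta\|_{1,\infty}\lesssim\eps|\log\eps|^{1/2}$.
\end{theorem}

\begin{remark}
It is shown in \cite{GHW} that $\Lambda<0$ for large $\gamma$, and the computations reported there indicate that this holds for all $\gamma>3.37\times10^{-10}$. We make no claim about infinite depth, the stability of the waves in Theorem \ref{small}, or the borderline case $\mu=\mu_\star$.
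\end{remark}

\section{The constrained minimisation problem}\label{sec2}

In this section and the next, $\gamma$ is large and $0<\mu\le\frac12\gamma^{1/2}$. The constants $c$, $C$ and those implicit in $\lesssim$ are independent of $\gamma$ and $\mu$.

We first eliminate $\Phi$, as in \cite{BGSW,GHW}. The substitution $y=(1+\eta)Y$ maps the fluid onto $\Sigma=\R^2\times(0,1)$. Let $\cG$ be the closure in $L^2(\Sigma)^3$ of the gradients $p=(p',p_3)=(\nabla u,u_Y)$ with $u\in H^1(\Sigma)$, and let $\Pi$ be the orthogonal projection onto $\cG$. If $p$ is the gradient of the transformed potential, then $\int\Phi G(\eta)\Phi=\int_\Sigma A(\eta)p\cdot p$ and $\cI=\int_\Sigma b(\eta)\cdot p$, where the symmetric matrix $A(\eta)$ and the vector $b(\eta)$ are given by
$$
A(\eta)p\cdot p=(1+\eta)\Big|p'-\frac{Yp_3\nabla\eta}{1+\eta}\Big|^2+\frac{p_3^2}{1+\eta},\qquad b(\eta)=(-\eta,0,Y\eta_x).
$$
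Define
\begin{equation}\label{L}
\cL(\eta)=\max_{p\in\cG}\int_\Sigma\Big(b(\eta)\cdot p-\tfrac12A(\eta)p\cdot p\Big)=\frac12\int_\Sigma b(\eta)\cdot p_\eta ,
\end{equation}
where the maximiser $p_\eta\in\cG$ is determined by $\Pi(A(\eta)p_\eta-b(\eta))=0$.

The total Gauss curvature of $\Gamma$ vanishes. (This is clear for $\eta\in C_0^\infty(\R^2)$, and follows in general by approximation with bounded slopes.) We may therefore replace $4H^2$ by the squared length of the second fundamental form, so that the potential energy is
$$
\cK(\eta)=\frac12\int_{\R^2}\big(\eta^2+\gamma w(\nabla\eta,\nabla^2\eta)\big),\qquad
w(\xi,M)=\frac{|M|^2}{W}-\frac{2|M\xi|^2}{W^3}+\frac{(\xi\cdot M\xi)^2}{W^5},
$$
with $W=(1+|\xi|^2)^{1/2}$. Equivalently $w=|\sigma(\xi)M|^2$, where $\sigma(\xi)M=W^{-1/2}(I+\xi\xi^T)^{-1/2}M(I+\xi\xi^T)^{-1/2}$, and in particular
\begin{equation}\label{w}
W^{-5}|M|^2\le w(\xi,M)\le|M|^2.
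\end{equation}

Completing the square, one finds that on $S_\mu$
\begin{equation}\label{EJ}
\cE(\eta,\Phi)=\cJ_\mu(\eta)+\frac12\int_\Sigma A(\eta)(p-\nu p_\eta)\cdot(p-\nu p_\eta),\qquad
\cJ_\mu=\cK+\frac{\mu^2}{\cL},\quad \nu=\frac\mu{\cL(\eta)}.
\end{equation}
It remains to study $c_\mu=\inf_{U\setminus\{0\}}\cJ_\mu$. A smooth critical point of $\cK-\nu^2\cL$ is a wave with speed $\nu$, whose transformed potential has gradient $\nu p_\eta$. The quadratic parts
$$
\cK_2(\eta)=\frac12\int(1+\gamma|k|^4)|\hat\eta|^2\,\dd k,\qquad
\cL_2(\eta)=\frac12\|\Pi b(\eta)\|_{L^2}^2=\frac12\int\frac{k_1^2}{|k|^2}f(|k|)|\hat\eta|^2\,\dd k
$$
satisfy
\begin{equation}\label{J2}
\cK_2+\frac{\mu^2}{\cL_2}=2\nu_0\mu+Q+\frac{(\mu-\nu_0\cL_2)^2}{\cL_2},\qquad Q:=\cK_2-\nu_0^2\cL_2=\frac12\int g|\hat\eta|^2\,\dd k.
\end{equation}

On the set $V=\{\eta\in U:\|\eta\|_\infty\le\frac9{10}\}$ the matrix $A(\eta)$ is uniformly bounded and positive definite. Hence $\cL$ is comparable with $\cL_2$ there, and
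\begin{equation}\label{res}
|\cL-\cL_2|\lesssim\|\eta\|_{1,\infty}\|\eta\|_1^2,\qquad
\|p_\eta-\tilde p\|_{L^2}\lesssim\|\Pi(A(\eta)\tilde p-b(\eta))\|_{L^2}\quad(\tilde p\in\cG).
\end{equation}

\begin{lemma}\label{basic}\quad
\begin{enumerate}
\item If $\eta\in U$ and $\cK(\eta)<2\mu$, then $\|\eta\|_\infty\le\frac45$ and $\|\eta\|_0^2+\gamma\|\nabla^2\eta\|_0^2\lesssim\mu$. If $\cJ_\mu(\eta)<2\mu$, then also $\frac12\mu<\cL(\eta)\lesssim\mu$ and $\cJ_\mu(\eta)\ge2\nu_0\mu-C\mu\|\eta\|_{1,\infty}$.
\item There is $q\in(2,4]$ such that $\|p_\eta\|_{L^q}\lesssim\|\eta\|_2$ for all $\eta\in V$.
\item Let $\{\eta_n\}\subset V$ be bounded in $H^2(\R^2)$ and converge to $\eta$ in $L^2(\R^2)$. Then $\eta\in V$, $p_{\eta_n}\to p_\eta$ in $L^2(\Sigma)$, $\cL(\eta_n)\to\cL(\eta)$ and $\cK(\eta)\le\liminf\cK(\eta_n)$. Moreover $\cK(\eta_n)\to\cK(\eta)$ if and only if $\eta_n\to\eta$ in $H^2(\R^2)$.
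\end{enumerate}
\end{lemma}
\pf (i) Put $\gamma'=2^{-5/2}\gamma$. By \eqref{w} we have $\|\eta\|_0^2+\gamma'\|\nabla^2\eta\|_0^2<4\mu$, so that
$$
\|\eta\|_\infty^2\le\frac{4\mu}{(2\pi)^2}\int\frac{\dd k}{1+\gamma'|k|^4}=\frac{\mu}{2\sqrt{\gamma'}}\le2^{-3/4}<\tfrac{16}{25}.
$$
The other statements follow from \eqref{w}, \eqref{J2} and \eqref{res}.

(ii) This is Meyers's argument \cite{Me}. After reflection in $Y=0$, the projection $\Pi$ is a matrix of second-order Riesz transforms on $\R^2\times(\R/2\mathbb Z)$. It is thus bounded on $L^4$, and by interpolation its norm on $L^q$ tends to $1$ as $q\downarrow2$. Choose $t>0$ with $|I-tA(\eta)|\le1-c$ on $V$. For $q$ near $2$ the map $p\mapsto\Pi((I-tA)p+tb)$, whose fixed point is $p_\eta$, is a contraction in both $L^2$ and $L^q$. Finally $\|b(\eta)\|_{L^q}\lesssim\|\eta\|_2$.

(iii) We have $\eta_n\to\eta$ in $H^1$. Thus $b(\eta_n)\to b(\eta)$ in $L^2$, while $A(\eta_n)$ and $\sigma(\nabla\eta_n)^{\pm1}$ converge boundedly in measure. Now \eqref{res} with $\tilde p=p_\eta$ gives $p_{\eta_n}\to p_\eta$. Furthermore $\sigma(\nabla\eta_n)\nabla^2\eta_n\rightharpoonup\sigma(\nabla\eta)\nabla^2\eta$ in $L^2$, and the norms converge precisely when the convergence is strong. \qed

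\begin{proposition}\label{test}
One has $c_\mu\le2\nu_0\mu$. If $\mu\gamma^{-1/2}$ is sufficiently small, then also $c_\mu\le2\mu(1-c\mu\gamma^{-1/2})$.
\end{proposition}
\pf Take $\chi\in C_0^\infty(\R^2)\setminus\{0\}$ and $\eta_n=a_nn^{-1}\chi(x/n,z/n)\cos k_0x$, with $a_n$ chosen so that $\nu_0\cL_2(\eta_n)=\mu$. Then $Q(\eta_n)\to0$ and $\|\eta_n\|_{1,\infty}\to0$, so that $\cJ_\mu(\eta_n)\to2\nu_0\mu$.

For the second bound take $\psi=\psi(X,Z)\in C_0^\infty(\R^2)$ with $\int\psi_X^3<0$ and small numbers $a,\beta>0$, and put
$$
\eta=a\psi_X,\quad\Phi=-a\ell\psi,\qquad X=x/\ell,\quad Z=\beta a^{1/2}z/\ell,\quad\ell^4=\gamma/(\beta^2a).
$$
Since $\Phi_x=-\eta$, we have $\cI=\int\eta^2=a\gamma^{1/2}\beta^{-2}\int\psi_X^2$. Bounding the kinetic energy by that of the $y$-independent extension of $\Phi$ gives
$$
\cE\le\frac12\int\big((1+\eta)|\nabla\Phi|^2+\eta^2+\gamma|\nabla^2\eta|^2\big)=\cI+\tfrac12a^2\gamma^{1/2}\beta^{-2}\Big(\int\psi_X^3+O(\beta^2)\Big).
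$$
Fix $\beta$ so that the last bracket is negative, and choose $a$ so that $\cI=2\mu$. \qed

We call $\eta\in U\setminus\{0\}$ a \emph{near minimiser} of $\cJ_\mu$ if $\cJ_\mu(\eta)<2\mu$ and
\begin{equation}\label{near}
\cJ_\mu(\eta)\le\cJ_\mu(\tilde\eta)+\mu^{1/2}\|\tilde\eta-\eta\|_0\qquad\mbox{for all }\tilde\eta\in U\setminus\{0\}.
\end{equation}
Every minimiser has these properties, because $\nu_0<1$. By Lemma \ref{basic}, the sublevel sets of $\cJ_\mu$ below the level $2\mu$ are closed in $L^2(\R^2)$. Ekeland's variational principle \cite{Ek} therefore yields the following result.

\begin{proposition}\label{ekeland}
For each minimising sequence $\{\eta_n'\}$ for $\cJ_\mu$ there is a minimising sequence $\{\eta_n\}$ of near minimisers with $\|\eta_n-\eta_n'\|_0\to0$.
\end{proposition}

The next lemma shows that near minimisers stay well inside the slope constraint. Its proof adapts the comparison argument used by Simon \cite{Si} for Willmore surfaces. We write $\theta=(\mu/\gamma)^{1/2}$, so that $\theta\le\gamma^{-1/4}$.

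\begin{lemma}\label{morrey}
There is $\alpha\in(0,1)$ such that each near minimiser satisfies
$$
\int_{B_r}|\nabla^2\eta|^2\lesssim\theta^2\min(1,r^{2\alpha})\quad\mbox{for every disc $B_r$},\qquad
\|\nabla\eta\|_\infty\lesssim\gamma^{-1/8},\qquad[\nabla\eta]_{C^{0,\alpha}}\lesssim\theta.
$$
\end{lemma}
\pf Fix the centre of the discs. Let $e(r)=\int_{B_r}|\nabla^2\eta|^2$, so that $e(r)\lesssim\theta^2$, and let $m(r)$ be the mean of $\nabla\eta$ over $B_r$. Suppose that $r\le r_0$, where $r_0$ is a small absolute constant, and that $|m(r)|\le\frac12$. By Fubini's theorem and Poincar\'e's inequality there is $\rho\in(\frac12r,r)$ for which $\nabla\eta|_{\partial B_\rho}$ lies in $H^1(\partial B_\rho)$ and
$$
\rho\int_{\partial B_\rho}|\nabla^2\eta|^2\lesssim e(r)-e(\tfrac12r),\qquad
\rho^{-1}\int_{\partial B_\rho}|\nabla\eta-m(r)|^2\lesssim e(r).
$$
Subtract from $\eta$ the affine function $l$ for which $\eta-l$ and $\nabla(\eta-l)$ have mean zero on $\partial B_\rho$, and rescale to the unit disc, preserving slopes. The Cauchy data of the resulting function have norm $O((e(r)-e(\frac12r))^{1/2})$ in $H^2(\partial B_1)\times H^1(\partial B_1)$. By the inverse trace theorem they have an extension with the same bound in $H^{5/2}(B_1)$, a space which embeds in $C^1\cap H^2$. Scaling back and adding $l$, we obtain $\tilde\eta\in H^2(\R^2)$ which equals $\eta$ outside $B_\rho$ and satisfies
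$$
\int_{B_\rho}|\nabla^2\tilde\eta|^2\lesssim e(r)-e(\tfrac12r),\qquad\sup_{B_\rho}|\nabla\tilde\eta-m(r)|\lesssim\theta .
$$
Since $\tilde\eta-\eta\in H^2_0(B_\rho)$, we also have $\|\tilde\eta-\eta\|_\infty+\|\tilde\eta-\eta\|_1\lesssim r\theta$. In particular $\tilde\eta\in V$.

Use $p_\eta$ as a competitor in \eqref{L} for $\tilde\eta$. Lemma \ref{basic}(ii) and H\"older's inequality give
$$
\cL(\eta)-\cL(\tilde\eta)\lesssim\|\tilde\eta-\eta\|_1\|p_\eta\|_{L^2}+\int_{B_r\times(0,1)}|p_\eta|^2\lesssim\mu r^{\kappa},\qquad\kappa=2-4/q\in(0,1].
$$
Because $\cL(\eta)>\frac12\mu$, we can fix $r_0$ so that $\cL(\tilde\eta)>\frac14\mu$, and then $\mu^2/\cL(\tilde\eta)-\mu^2/\cL(\eta)\lesssim\mu r^\kappa$. The change in $\int\eta^2$ and the last term in \eqref{near} are $O(\mu r)$. Thus \eqref{near} and \eqref{w} yield
$e(\frac12r)\le C(e(r)-e(\frac12r))+C\theta^2r^\kappa$, whence
\begin{equation}\label{hole}
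e(\tfrac12r)\le\frac C{C+1}e(r)+\theta^2r^\kappa .
\end{equation}

At the initial scale,
$$|m(r_0)|\lesssim\|\nabla\eta\|_{L^4}\lesssim\|\eta\|_\infty^{1/2}\|\nabla^2\eta\|_0^{1/2}\lesssim\gamma^{-1/8}.$$
Set $r_j=2^{-j}r_0$ and suppose that $|m(r_i)|\le\frac12$ for $i<j$. Iterating \eqref{hole} gives $e(r_i)\lesssim\theta^2r_i^{2\alpha}$ for $i\le j$, with $\alpha>0$ and the implicit constant independent of $j$. Since $|m(r_{i+1})-m(r_i)|\lesssim e(r_i)^{1/2}$, it follows that $|m(r_j)|\lesssim\gamma^{-1/8}+\theta$, which is less than $\frac12$ for large $\gamma$. By induction these bounds hold for all $j$, and Morrey's lemma completes the proof. \qed

\begin{corollary}\label{trace}
Each near minimiser satisfies $\int|\nabla^2\eta|^2v^2\lesssim\theta^2\|v\|_1^2$ for all $v\in H^1(\R^2)$.
\end{corollary}
\pf Let $v=\sum_{j\ge0}v_j$ be an inhomogeneous Littlewood--Paley decomposition. Then $v_j=\psi_j*v_j$, where $\psi_j=2^{2j}\psi(2^j\cdot)$ for a fixed Schwartz function $\psi$, so that $|v_j|^2\lesssim|\psi_j|*|v_j|^2$. Lemma \ref{morrey} gives $\||\psi_j|*|\nabla^2\eta|^2\|_\infty\lesssim\theta^22^{(2-2\alpha)j}$. Hence $\||\nabla^2\eta|v_j\|_0\lesssim\theta2^{-\alpha j}\|v\|_1$, and we sum over $j$. \qed

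\begin{lemma}\label{smooth}
Each minimiser $\eta$ of $\cJ_\mu$ is a smooth critical point of $\cK-\nu^2\cL$, where $\nu=\mu/\cL(\eta)$.
\end{lemma}
\pf By Lemmata \ref{basic} and \ref{morrey} the constraints defining $U$ are inactive, so that $\dd\cK[\eta]=\nu^2\dd\cL[\eta]$ on $C_0^\infty(\R^2)$. Here
\begin{equation}\label{dL}
\dd\cL[\eta](\zeta)=\int_\Sigma\Big(b(\zeta)\cdot p_\eta-\tfrac12\dd A[\eta](\zeta)p_\eta\cdot p_\eta\Big),
\end{equation}
and $p_\eta$ is bounded by the Schauder estimates for conormal problems, since $A(\eta)$ and $b(\eta)$ are uniformly H\"older continuous. With $M=\nabla^2\eta$ the Euler--Lagrange equation thus takes the form
$$
(1+\Delta^2)\eta=\partial_i\partial_j\big(E_{ij}[M]\big)+\partial_i\big(F_i[M,M]\big)+h_0+\partial_ih_i,
$$
where $h_0,h_i\in L^2\cap L^\infty$. The linear forms $E_{ij}$ and the bilinear forms $F_i$ are smooth functions of $\nabla\eta$ of size $O(|\nabla\eta|)$. Consequently $M$ is a fixed point of
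$$
M'\mapsto T_0(E[M'])+T_1(F[M,M'])+M_0,
$$
where $T_0$ and $T_1$ are Fourier multipliers with smooth symbols of orders $0$ and $-1$, and $M_0\in H^1\cap W^{1,4}$.

The operator $T_0$ is bounded on $L^2$ and $L^4$, and $T_1$ maps $H^{-1}$ into $L^2$ and $L^{4/3}$ into $L^4$. Corollary \ref{trace} and H\"older's inequality give
$$
\|F[M,M']\|_{-1}\lesssim\theta\|M'\|_0,\qquad\|F[M,M']\|_{L^{4/3}}\lesssim\theta\|M'\|_{L^4}.
$$
For large $\gamma$ the map is therefore a contraction in $L^2$ and in $L^2\cap L^4$, so that $M\in L^4$.

Next take a difference quotient $\delta M$ in the fixed-point equation and absorb the term $T_0(E[\delta M])$. This gives $\|\delta M\|_{L^s}\lesssim\|M\|_{L^{2s}}^2+\|\nabla M_0\|_{L^s}$ for $s=2,4$. The case $s=2$ shows that $M\in H^1\subset L^8$, and then $s=4$ shows that $\eta\in W^{3,4}\subset C^{2,1/2}$. From here on, Schauder estimates applied alternately to the equations for $p_\eta$ and $\eta$ gain one derivative at each step. \qed

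The remaining ingredient is the following description of $c_\mu$, which is established in Section \ref{ssa}.

\begin{theorem}\label{cmu}
There is $\mu_\star\in[c\gamma^{-1/2},C\gamma^{-1/2}]$ such that $c_\mu=2\nu_0\mu$ for $\mu\le\mu_\star$, the infimum $c_\mu$ is not attained for $\mu<\mu_\star$, and $c_\mu/\mu$ is strictly decreasing on $[\mu_\star,\frac12\gamma^{1/2}]$.
\end{theorem}

In particular $c_\mu<2\nu_0\mu$ and $c_\mu<c_s+c_{\mu-s}$ whenever $\mu>\mu_\star$ and $0<s<\mu$.

\begin{theorem}\label{compact}
Let $\mu_\star<\mu\le\frac12\gamma^{1/2}$. Every minimising sequence for $\cJ_\mu$ has a subsequence which, after translations, converges in $H^2(\R^2)$ to a minimiser.
\end{theorem}
\pf We apply the concentration-compactness method (Lions \cite{Li}) to the sequence $\{\eta_n\}$ of near minimisers given by Proposition \ref{ekeland}, passing to subsequences as needed.

\emph{Vanishing.} Since $c_\mu<2\nu_0\mu$, Lemma \ref{basic}(i) bounds $\|\eta_n\|_{1,\infty}$ away from zero, and $\{\eta_n\}$ is bounded in $C^{1,\alpha}$ by Lemma \ref{morrey}. After translations it therefore converges, weakly in $H^2$ and locally in $C^1$, to a function $\eta\neq0$. Both $\eta$ and $\nabla\eta$ tend to zero at infinity.

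\emph{Dichotomy.} Choose $R_n\to\infty$ such that $\eta_n-\eta$ tends to zero in the norm of $(C^1\cap H^1)(B_{R_n+1})$ and $\eta_n$ tends to zero in the norm of $H^2(B_{R_n+1}\setminus B_{R_n})$. The first condition holds for all sufficiently slowly growing radii, and the second is arranged by the pigeonhole principle. Using a cut-off function across this annulus, write $\eta_n=\eta_n^{(1)}+\eta_n^{(2)}$, where $\eta_n^{(1)}$ is supported in $B_{R_n+1}$ and $\eta_n^{(2)}$ vanishes in $B_{R_n}$. Both pieces lie in $V$ for large $n$, and $\eta_n^{(1)}\to\eta$ in $H^1\cap W^{1,\infty}$. By Lemma \ref{basic}(iii),
\begin{equation}\label{Ksplit}
\cK(\eta_n)=\cK(\eta_n^{(1)})+\cK(\eta_n^{(2)})+o(1)\ge\cK(\eta)+\cK(\eta_n^{(2)})+o(1).
\end{equation}

Let $p_n=p_{\eta_n^{(2)}}$. Any weak limit of $\{p_n\}$ belongs to $\cG$ and is orthogonal to $\cG$, so that $p_n\rightharpoonup0$. In $B_{R_n}\times(0,1)$ the field $p_n$ is the gradient of a harmonic function with homogeneous Neumann data on the top and bottom, so that $p_n\to0$ locally uniformly. It follows that each of
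$$
(A(\eta_n)-A(\eta))p_\eta,\qquad(A(\eta_n)-A(\eta_n^{(2)}))p_n,\qquad b(\eta_n)-b(\eta)-b(\eta_n^{(2)})
$$
tends to zero in $L^2(\Sigma)$. (For the second, note that the matrix is $O(|\eta|+|\nabla\eta|)+o(1)$ uniformly.) By \eqref{res} we have $p_{\eta_n}-p_\eta-p_n\to0$ in $L^2(\Sigma)$, and \eqref{L} gives
$$
\cL(\eta_n)=\cL(\eta)+\cL(\eta_n^{(2)})+o(1).
$$
Set $l_1=\cL(\eta)>0$ and $l_2=\lim\cL(\eta_n^{(2)})$. If $l_2>0$, then the numbers $\mu_j=\mu l_j/(l_1+l_2)$ satisfy $\mu^2/(l_1+l_2)=\mu_1^2/l_1+\mu_2^2/l_2$. Together with \eqref{Ksplit} this yields $c_\mu\ge c_{\mu_1}+c_{\mu_2}$, contrary to Theorem \ref{cmu}.

\emph{Concentration.} Hence $l_2=0$ and $c_\mu\ge\cJ_\mu(\eta)+\limsup\cK(\eta_n^{(2)})$. Thus $\eta$ is a minimiser and $\eta_n\to\eta$ in $L^2$. The original sequence, with the same translations, also converges to $\eta$ in $L^2$. Along it $\cL$ and $\cJ_\mu$, and therefore $\cK$, converge to their values at $\eta$, so the convergence holds in $H^2$ by Lemma \ref{basic}(iii). \qed

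\noindent{\bf Proof of Theorem \ref{main}.} By \eqref{EJ}, the members of $D_\mu$ correspond to the minimisers of $\cJ_\mu$, so that (i) is contained in Theorem \ref{cmu}. If $\{(\eta_n,\Phi_n)\}$ is a minimising sequence for $\cE$, then $\{\eta_n\}$ is one for $\cJ_\mu$ and the last term in \eqref{EJ} tends to zero. Theorem \ref{compact}, Lemma \ref{basic}(iii) and the trace theorem now give (iii), and in particular $D_\mu\neq\emptyset$.

Smoothness and the upper bounds for $\eta$ and $\nabla\eta$ come from Lemmata \ref{basic}, \ref{morrey} and \ref{smooth}. Since $c_\mu/\mu$ is non-increasing, the estimate $c_\mu\le2\mu(1-c\mu\gamma^{-1/2})$ of Proposition \ref{test} extends, with a smaller $c$, to all $\mu\le\frac12\gamma^{1/2}$. The lower bound for $\|\eta\|_\infty$ follows from this estimate, Lemma \ref{basic}(i) and \eqref{disp}. Finally, a minimiser satisfies $\cJ_s(\eta)/s\ge c_s/s>\cJ_\mu(\eta)/\mu$ for $s<\mu$. Differentiating at $s=\mu$ gives $\mu^2/\cL(\eta)\le\cK(\eta)$, that is $\nu\le c_\mu/(2\mu)$, which proves both bounds for the speed. \qed

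\noindent{\bf Proof of Corollary \ref{stab}.} We argue as Cazenave and Lions \cite{CL}. If the result fails, there are curves $(\eta_n,\Phi_n)$ whose initial points approach $D_\mu$ and which are at distance at least $\eps$ from $D_\mu$ at times $t_n$. Since $D_\mu$ is compact modulo translations, we may suppose that the initial points converge. Lemma \ref{basic}(iii) and dominated convergence then show that $\cI(\eta_n,\Phi_n)\to2\mu$ and $\limsup\cE(\eta_n,\Phi_n)\le c_\mu$. Multiplying the bounded sequence $\Phi_n(t_n)$ by factors tending to $1$ produces a minimising sequence in $S_\mu$ which contradicts Theorem \ref{main}(iii). \qed

\section{Strict sub-additivity}\label{ssa}

We prove Theorem \ref{cmu} by replacing $\eta$ with $\eta^\lambda(x,z)=\eta(x,z/\lambda)$, where $\lambda>1$. Dilations of the transverse variable are a familiar tool for travelling waves of model equations (see for example \cite{dBS}). Here the stretching gains a multiple of
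$$
Z:=\|\nabla\eta_z\|_0^2,
$$
but the nonlinear part of the bending energy may lose a multiple of $\int\eta_z^2|\nabla^2\eta|^2$. Since Hardy's inequality fails in the plane, the loss is not controlled by the gain for general $\eta$. We show that it is controlled for near minimisers with $\cJ_\mu(\eta)\le2\nu_0\mu$.

Let $S$ be the union of the discs of radius $\frac14k_0$ centred at $(\pm k_0,0)$. Write $\eta=\eta_1+\eta_2$, where $\hat\eta_1=\chi_S\hat\eta$ and $\chi_S$ is the characteristic function of $S$. Outside $S$, either $||k|-k_0|\ge\frac18k_0$ or $|k_2|\gtrsim|k|$. Hence \eqref{disp} gives $g\gtrsim\gamma^{-1}+\gamma|k|^4$ outside $S$, and $g\gtrsim\gamma k_2^2|k|^2$ everywhere, so that
\begin{equation}\label{Qb}
\gamma^{-1}\|\eta_2\|_2^2+\gamma\|\nabla^2\eta_2\|_0^2+\gamma Z\lesssim Q.
\end{equation}

\begin{lemma}\label{key}
Each near minimiser satisfies
$$
2\nu_0\mu-\cJ_\mu(\eta)\le Q\Big(-\frac12+C\gamma^{1/2}\mu\Big(1+\frac{Q}{\gamma^2Z}\Big)^{-1/4}\Big).
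$$
\end{lemma}
\pf The left-hand side is at most $\nu_0^2\cL-\cK=-Q+\nu_0^2(\cL-\cL_2)+(\cK_2-\cK)$. We estimate the last two terms using $N=\|\langle k\rangle\hat\eta\|_{L^{4/3}}$.

The field $p_0=\Pi b(\eta)$ is the gradient of the function with Fourier transform
$$\mathrm ik_1\hat\eta\,\frac{\cosh(|k|Y)}{|k|\sinh|k|},$$
so that $|\hat p_0|\lesssim\langle k\rangle|\hat\eta|$. By the Hausdorff--Young inequality, the $L^4$ norms of $\eta$, $\nabla\eta$, $p_0$ and $\nabla^2\eta_1$ are $O(N)$. The first three bounds also hold with $\eta$ replaced by $\eta_1$ or $\eta_2$. Writing $p=p_0+\tilde p$ in \eqref{L} and maximising over $\tilde p$, we obtain
$$
\cL-\cL_2\le-\frac12\int_\Sigma(A-I)p_0\cdot p_0+C\|(A-I)p_0\|_{L^2}^2\le\cL_3(\eta)+CN^4,
$$
where $\cL_3(\eta)=-\frac12\int_\Sigma\dd A[0](\eta)p_0\cdot p_0$. No three points of $S$ add up to zero, so $\cL_3(\eta_1)=0$. Therefore $|\cL_3(\eta)|\lesssim\|\eta_2\|_1N^2\lesssim(\gamma Q)^{1/2}N^2$. Furthermore, by \eqref{w}, \eqref{Qb} and Lemma \ref{morrey},
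$$
\cK_2-\cK\lesssim\gamma\int|\nabla\eta|^2|\nabla^2\eta|^2\lesssim\gamma\|\nabla\eta\|_\infty^2\|\nabla^2\eta_2\|_0^2+\gamma N^4\lesssim\gamma^{-1/4}Q+\gamma N^4 .
$$
Altogether
\begin{equation}\label{N4}
\nu_0^2\cL-\cK\le-\tfrac12Q+C\gamma N^4.
\end{equation}

To estimate $N$, put $m=Q/\mu\lesssim1$, $T=Q/Z\gtrsim\gamma$ and $\omega=m+g+Tk_2^2|k|^2$, so that $\int\omega|\hat\eta|^2\lesssim Q$. H\"older's inequality gives $N^4\lesssim Q^2\int\langle k\rangle^4\omega^{-2}\,\dd k$. Introduce polar coordinates with $s=|k|^2$ and $s_0=k_0^2$, recalling that $s_0$ is comparable with $\gamma^{-1}$. Using \eqref{disp} and the estimate $\int_0^{2\pi}(a_1+a_2\sin^2\varphi)^{-2}\dd\varphi\lesssim a_1^{-3/2}a_2^{-1/2}$, we find that
$$
N^4\lesssim Q^2\int_0^\infty\frac{(1+s)^2\,\dd s}{(m+\gamma(s-s_0)^2)^{3/2}(1+Ts^2)^{1/2}}.
$$
For $s\ge\frac12s_0$ we use
$$
\frac{1+s}{(1+Ts^2)^{1/2}}\lesssim(1+Ts_0^2)^{-1/2},\qquad\int_0^\infty\frac{(1+s)\,\dd s}{(m+\gamma(s-s_0)^2)^{3/2}}\lesssim\gamma^{-1/2}m^{-1},
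$$
and for $s\le\frac12s_0$ we use
$$
(m+\gamma(s-s_0)^2)^{-3/2}\lesssim\gamma^{1/2}m^{-1},\qquad\int_0^{s_0}\frac{\dd s}{(1+Ts^2)^{1/2}}\lesssim s_0(1+Ts_0^2)^{-1/4}.
$$
Thus $N^4\lesssim\gamma^{-1/2}\mu Q(1+T\gamma^{-2})^{-1/4}$, and we substitute this estimate into \eqref{N4}. \qed

Note that $Q,Z>0$ because $\eta\neq0$, and that $\gamma^{1/2}\mu\le\gamma$. When $\cJ_\mu(\eta)\le2\nu_0\mu$ the bracket in Lemma \ref{key} must be non-negative, which gives the following bounds.

\begin{corollary}\label{cor}
If $\eta$ is a near minimiser with $\cJ_\mu(\eta)\le2\nu_0\mu$, then
$$
\mu\gtrsim\gamma^{-1/2},\qquad Q\lesssim\gamma^6Z,\qquad2\nu_0\mu-\cJ_\mu(\eta)\lesssim\gamma^7Z .
$$
\end{corollary}

\begin{lemma}\label{hardy}
If $\eta$ is a near minimiser with $\cJ_\mu(\eta)\le2\nu_0\mu$, then $\int\eta_z^2|\nabla^2\eta|^2\lesssim\gamma^{-1/2}(\log\gamma)Z$.
\end{lemma}
\pf Write $\eta_z=v_1+v_2+v_3$, where the three parts have spectrum in $\{|k|\le\gamma^{-2}\}$, $\{\gamma^{-2}<|k|\le1\}$ and $\{|k|>1\}$. The first of these sets does not meet $S$. The Cauchy--Schwarz inequality, \eqref{Qb} and Corollary \ref{cor} therefore give
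$$
\|v_1\|_\infty^2\lesssim\gamma^{-8}\|\eta_2\|_0^2\lesssim\gamma^{-7}Q\lesssim Z,\qquad\|v_2\|_\infty^2\lesssim(\log\gamma)Z,\qquad\|v_3\|_1^2\lesssim Z.
$$
Use $\|\nabla^2\eta\|_0^2\lesssim\theta^2\le\gamma^{-1/2}$ for $v_1$ and $v_2$, and Corollary \ref{trace} for $v_3$. \qed

\begin{lemma}\label{stretch}
If $\eta$ is a near minimiser with $\cJ_\mu(\eta)\le2\nu_0\mu$, then $\eta^\lambda\in U$ and
$$
\cJ_{\lambda\mu}(\eta^\lambda)\le\lambda\cJ_\mu(\eta)-\tfrac18\gamma(\lambda-1)Z,\qquad1\le\lambda\le2.
$$
\end{lemma}
\pf Stretching preserves the range of $\eta$ and does not increase its slope. If the potential is stretched as well, the linear term in \eqref{L} is multiplied by $\lambda$ and the quadratic term by at most $\lambda$. Hence $\cL(\eta^\lambda)\ge\lambda\cL(\eta)$.

For the potential energy, put
$$
\xi_t=\begin{pmatrix}\eta_x\\t\eta_z\end{pmatrix},\qquad M_t=\begin{pmatrix}\eta_{xx}&t\eta_{xz}\\t\eta_{xz}&t^2\eta_{zz}\end{pmatrix},
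$$
so that $\cK(\eta^\lambda)=\frac12\lambda\int(\eta^2+\gamma w(\xi_t,M_t))$ with $t=1/\lambda$. For $t\in[\frac12,1]$ we have $\partial_t|M_t|^2\ge\frac12|\nabla\eta_z|^2$. Moreover $|\partial_tW|\lesssim\eta_z^2$, and direct differentiation shows that
$$
\big|\partial_t|M_t\xi_t|^2\big|+\big|\partial_t(\xi_t\cdot M_t\xi_t)^2\big|\lesssim|\nabla\eta|^2|\nabla\eta_z|^2+|\nabla\eta||\nabla\eta_z||\eta_z||\nabla^2\eta|.
$$
Inserting these estimates into the formula for $w$ gives
$$
\partial_tw(\xi_t,M_t)\ge\big(\tfrac12-C|\nabla\eta|^2\big)|\nabla\eta_z|^2-C\eta_z^2|\nabla^2\eta|^2 .
$$
By Lemmata \ref{morrey} and \ref{hardy}, the integral of the right-hand side is at least $\frac14Z$ for large $\gamma$. Integrating over $t\in[1/\lambda,1]$ yields $\cK(\eta^\lambda)\le\lambda\cK(\eta)-\frac18\gamma(\lambda-1)Z$. \qed

\noindent{\bf Proof of Theorem \ref{cmu}.} Let $\mu_\star$ be the infimum of those $\mu$ with $c_\mu<2\nu_0\mu$. Proposition \ref{test} and \eqref{disp} give $\mu_\star\lesssim\gamma^{-1/2}$, while Proposition \ref{ekeland} and Corollary \ref{cor} give $\mu_\star\gtrsim\gamma^{-1/2}$. The strict inequality is an open condition on $\mu$, so that $c_\mu=2\nu_0\mu$ for $\mu\le\mu_\star$.

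Suppose that $c_\mu<2\nu_0\mu$. By Corollary \ref{cor}, $Z$ is bounded away from zero along a minimising sequence of near minimisers. Lemma \ref{stretch} then shows that $c_{\lambda\mu}<\lambda c_\mu$ for $1<\lambda\le2$. Iterating, we find that $c_\mu/\mu$ is strictly decreasing on $[\mu_\star,\frac12\gamma^{1/2}]$.

Finally, if $c_\mu$ were attained for some $\mu<\mu_\star$, Lemma \ref{stretch} would give $c_{\lambda\mu}<2\nu_0\lambda\mu$ for all $\lambda$ slightly larger than $1$. This contradicts the definition of $\mu_\star$. \qed

\section{Small-amplitude waves}

We now prove Theorem \ref{small}. The value of $\gamma$ is fixed, and constants may depend upon it. We seek a critical point of $\cA=\cK-\nu^2\cL$ with $\nu^2=\nu_0^2-\eps^2$, using a variational reduction of the kind introduced for gravity-capillary waves in \cite{BGW}. The quadratic part of $\cA$ is $\frac12\int g_\eps|\hat\eta|^2$, where $g_\eps=g+\eps^2k_1^2|k|^{-2}f(|k|)$. By \eqref{disp}, $g_\eps$ is comparable with $\eps^2+|k\mp(k_0,0)|^2$ on the two components of $S$, and with $\langle k\rangle^4$ outside $S$.

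Expand horizontal components of vector fields in $\cos n\pi Y$ and vertical components in $\sin n\pi Y$. Then $\Pi$ is a Fourier multiplier in $(x,z)$ whose symbol $\Pi(k)$ projects the $n$th coefficient orthogonally onto $(\mathrm ik_1,\mathrm ik_2,-n\pi)$. For small $\|\eta\|_{1,\infty}$ we have $p_\eta=\sum_{j\ge0}(-\Pi(A-I))^j\Pi b$, and $A$ and $w$ have convergent power series. The nonquadratic part of $\cA$ is therefore $\cN=\sum_{m\ge3}\cA_m$, where
$$
\cA_m(\eta)=\int_{k^1+\dots+k^m=0}a_m(k^1,\dots,k^m)\prod_j\hat\eta(k^j),\qquad|a_m|\le C^m\prod_j\langle k^j\rangle^2 .
$$

Write $|\eta|_r=\|\langle k\rangle^3\hat\eta\|_{L^r}$ for $r=1,2$, and denote $L^2$-gradients by primes. The part of the equation $\cA'(\eta)=0$ with frequencies outside $S$ reads
$$\hat\eta_2=-g_\eps^{-1}(1-\chi_S)\widehat{\cN'(\eta_1+\eta_2)}.$$
By Young's inequality, the right-hand side has Lipschitz constant $O(|\eta|_1)$ in each norm $|\cdot|_r$. For small $|\eta_1|_1$ the equation thus has a solution $\eta_2(\eta_1)$, depending analytically on $\eta_1$, with $|\eta_2|_r\lesssim|\eta_1|_1|\eta_1|_r$. Its leading term has Fourier transform $-g_\eps^{-1}\widehat{\cA_3'(\eta_1)}$, since the spectrum of $\cA_3'(\eta_1)$ lies outside $S$.

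The reduced functional $\cR(\eta_1)=\cA(\eta_1+\eta_2(\eta_1))$ satisfies $\cR'(\eta_1)=\cA'(\eta_1+\eta_2(\eta_1))$ and
$$
\cR=\frac12\int g_\eps|\hat\eta_1|^2+\cR_4+\cR_{\mathrm r},\qquad
\cR_4(\eta_1)=\cA_4(\eta_1)-\frac12\int g_\eps^{-1}|\widehat{\cA_3'(\eta_1)}|^2,
$$
where $\cR_{\mathrm r}(0)=0$ and $\|\cR_{\mathrm r}'(\eta_1)\|_0\lesssim|\eta_1|_1^3|\eta_1|_2$. Equip the real functions with spectrum in $S$ with the Hilbert norm $\nn\eta_1\nn=\eps^{-1}(\int g_\eps|\hat\eta_1|^2)^{1/2}$. H\"older's inequality gives
\begin{equation}\label{norms}
|\eta_1|_2\lesssim\nn\eta_1\nn,\qquad|\eta_1|_1\lesssim\eps|\log\eps|^{1/2}\nn\eta_1\nn,\qquad\|\hat\eta_1\|_{L^{4/3}}^4\lesssim\eps^2\nn\eta_1\nn^4 .
\end{equation}
The quartic form $\cR_4$ has a bounded kernel, so that $|\cR_4(\eta_1)|\lesssim\eps^2\nn\eta_1\nn^4$ by Young's inequality. Also $\eps^{-2}\cR_{\mathrm r}\to0$ in $C^1$ as $\eps\to0$ on any ball of fixed radius.

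\begin{lemma}\label{neg}
If $\Lambda<0$, there are functions $\eta_1^\eps$ with $\nn\eta_1^\eps\nn\lesssim1$ and $\cR_4(\eta_1^\eps)\le-c\eps^2$ for all small $\eps$.
\end{lemma}
\pf Take a real function $\psi\neq0$ with $\hat\psi\in C_0^\infty(\R^2)$ and set $\eta_1^\eps=\eps\psi(\eps x,\eps\beta z)\cos k_0x$. The kernel of $\cR_4$ is built from polynomials and the values of $\Pi(k)$ and $g_\eps(k)^{-1}$ at the four frequencies and their pairwise sums. These symbols are continuous for $k\neq0$. As $k\to0$ with $k_2/k_1\to0$, they have the same limits as along the $k_1$-axis.

By dominated convergence, $\cR_4(\eta_1^\eps)/\int(\eta_1^\eps)^4$ therefore converges as $(\eps,\beta)\to(0,0)$ to the corresponding limit for $z$-independent wave packets. That limit is computed in \cite[\S3]{GHW} and \cite[\S4.3.2]{GW}: in the notation used there, the two terms in $\cR_4$ contribute $A_4$ and $\frac12A_3$, whose sum is $\Lambda$. It remains to fix a small value of $\beta$. \qed

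\noindent{\bf Proof of Theorem \ref{small}.} Let $\chi$ be a smooth function equal to $1$ on $[0,1]$ and $0$ on $[2,\infty)$, and consider
$$
I(\eta_1)=\tfrac12\nn\eta_1\nn^2+\eps^{-2}\cR_4(\eta_1)+\chi(\nn\eta_1\nn/R)\,\eps^{-2}\cR_{\mathrm r}(\eta_1).
$$
For fixed $R$ and small $\eps$, the above estimates and Lemma \ref{neg} show that $I$ has mountain-pass geometry. Its mountain-pass level $d_\eps$ lies in an interval $[d_1,d_2]\subset(0,\infty)$ which is independent of $R$ and $\eps$. Let $\{\eta_{1,n}\}$ be a Palais--Smale sequence at this level. Since
$$4I(\eta_1)-\dd I[\eta_1](\eta_1)=\nn\eta_1\nn^2+o(1)$$
uniformly as $\eps\to0$, we have $\limsup\nn\eta_{1,n}\nn^2\le4d_2+1$. Taking $R^2=4d_2+2$, we see that $I$ coincides with $\eps^{-2}\cR$ near $\eta_{1,n}$ for large $n$.

Now fix $\eps$. The functions $\eta_n=\eta_{1,n}+\eta_2(\eta_{1,n})$ are bounded in $H^3\cap C^3$, and
$$\cA(\eta_n)\to\eps^2d_\eps>0,\qquad\|\cA'(\eta_n)\|_0\to0.$$
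The estimate $|2\cA(\eta)-\dd\cA[\eta](\eta)|\lesssim\|\eta\|_{1,\infty}\|\eta\|_2^2$ shows that $\|\eta_n\|_{1,\infty}$ is bounded away from zero. After translations, a subsequence therefore converges locally in $C^2$ to a non-zero function $\eta\in H^3\cap C^{2,1}$.

The fields $p_{\eta_n}$ converge weakly to $p_\eta$, and locally uniformly by Schauder estimates. We may thus pass to the limit in \eqref{dL} and in $\dd\cK[\eta_n]$ for test functions in $C_0^\infty(\R^2)$, and conclude that $\eta$ is a critical point of $\cA$. It is smooth by the last step in the proof of Lemma \ref{smooth}, and the stated bounds follow from \eqref{norms}. \qed

\begin{thebibliography}{99}
\bibitem{AG} R. Ahmad, M. D. Groves, Spatial dynamics and solitary hydroelastic surface waves, Water Waves 6 (2024) 5--47.
\bibitem{AGN} R. Ahmad, M. D. Groves, D. Nilsson, A resonant Lyapunov centre theorem with an application to doubly periodic travelling hydroelastic waves, arXiv:2307.07194.
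\bibitem{dBS} A. de Bouard, J.-C. Saut, Solitary waves of generalized Kadomtsev--Petviashvili equations, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 14 (1997) 211--236.
\bibitem{BGSW} B. Buffoni, M. D. Groves, S. M. Sun, E. Wahl\'en, Existence and conditional energetic stability of three-dimensional fully localised solitary gravity-capillary water waves, J. Differential Equations 254 (2013) 1006--1096.
\bibitem{BGW} B. Buffoni, M. D. Groves, E. Wahl\'en, A variational reduction and the existence of a fully localised solitary wave for the three-dimensional water-wave problem with weak surface tension, Arch. Ration. Mech. Anal. 228 (2018) 773--820.
\bibitem{CL} T. Cazenave, P.-L. Lions, Orbital stability of standing waves for some nonlinear Schr\"odinger equations, Comm. Math. Phys. 85 (1982) 549--561.
\bibitem{Ek} I. Ekeland, On the variational principle, J. Math. Anal. Appl. 47 (1974) 324--353.
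\bibitem{GHW} M. D. Groves, B. Hewer, E. Wahl\'en, Variational existence theory for hydroelastic solitary waves, C. R. Math. Acad. Sci. Paris 354 (2016) 1078--1086; arXiv:1604.04459.
\bibitem{GS} M. D. Groves, S.-M. Sun, Fully localised solitary-wave solutions of the three-dimensional gravity-capillary water-wave problem, Arch. Ration. Mech. Anal. 188 (2008) 1--91.
\bibitem{GW} M. D. Groves, E. Wahl\'en, Existence and conditional energetic stability of solitary gravity-capillary water waves with constant vorticity, Proc. Roy. Soc. Edinburgh Sect. A 145 (2015) 791--883.
\bibitem{Li} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, part 1, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984) 109--145.
\bibitem{MeW} Y. Meng, Z. Wang, Hydroelastic lumps in shallow water, arXiv:2111.03269.
\bibitem{Me} N. G. Meyers, An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations, Ann. Scuola Norm. Sup. Pisa 17 (1963) 189--206.
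\bibitem{MW} P. A. Milewski, Z. Wang, Three dimensional flexural-gravity waves, Stud. Appl. Math. 131 (2013) 135--148.
\bibitem{PT} P. I. Plotnikov, J. F. Toland, Modelling nonlinear hydroelastic waves, Phil. Trans. R. Soc. A 369 (2011) 2942--2956.
\bibitem{Si} L. Simon, Existence of surfaces minimizing the Willmore functional, Comm. Anal. Geom. 1 (1993) 281--326.
\bibitem{TPVM} O. Trichtchenko, E. I. P\u{a}r\u{a}u, J.-M. Vanden-Broeck, P. Milewski, Solitary flexural-gravity waves in three dimensions, Phil. Trans. R. Soc. A 376 (2018) 20170345.
\end{thebibliography}

\end{document}
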